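\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\boldsymbol e}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lmm}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Teo]{Remark}

\title[A short proof of the nonexistence of horizontal Sobolev sets]
{A short proof of the low rank property and of the nonexistence of
horizontal Sobolev sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Magnani, Mal\'y and Mongodi. A
$W^{1,1}_{\loc}$ solution of the contact equation of the Heisenberg group
$\H^n$ has rank at most $n$ almost everywhere, and a Sobolev surface of
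dimension $m>n$ has positive $(m+1)$-dimensional sub-Riemannian Hausdorff
measure. For the first theorem we translate a small square through the domain
and use the continuity of translations in $L^1$. This takes the place of both
blow-up and slicing. The second theorem then follows from a covering estimate,
with no appeal to the measure theory of submanifolds of $\H^n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth submanifold tangent to a contact distribution of $\R^{2n+1}$ has
dimension at most $n$. The model case is the Heisenberg group
$\H^n=\R^{2n}\times\R$, with coordinates $(z,\tau)$, whose horizontal
distribution is spanned by
\[
X_j=\de_{z_j}-z_{j+n}\de_\tau\quad\mbox{and}\quad
X_{j+n}=\de_{z_{j+n}}+z_j\de_\tau,\qquad j=1,\dots,n.
\]
Let $\omega(v,w)=\sum_{j=1}^n(v_jw_{j+n}-v_{j+n}w_j)$ be the symplectic form of
$\R^{2n}$ and let $\Omega\subset\R^m$ be a nonempty open set. A mapping
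$f=(u,t):\Omega\to\R^{2n}\times\R$ is tangent to the distribution where it
solves the \emph{contact equation}
\begin{equation}\label{contact}
\de_kt=\omega(u,\de_ku),\qquad k=1,\dots,m.
\end{equation}
An absolutely continuous curve $(c,\theta)$ is \emph{horizontal} if
$\theta'=\omega(c,c')$ almost everywhere. The sub-Riemannian distance $d(p,q)$
is the infimum of $\int|c'|$ over the horizontal curves from $p$ to $q$. It
induces the Euclidean topology, and its Hausdorff measures are denoted by
$\cH^\alpha_d$.

For rough surfaces the bound on the dimension breaks down. Z.~M.~Balogh,
R.~Hoefer-Isenegger and J.~T.~Tyson found a BV function of two variables whose
graph $G\subset\H^1$ has $0<\cH^2_d(G)<\infty$, whereas Lipschitz graphs have
positive $\cH^3_d$ measure, \cite{BHIT}. They asked what happens between these
two classes. V.~Magnani treated $W^{1,1}$ graphs and $W^{1,p}$ parametrized
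surfaces with $p\ge4/3$, \cite{Mag}. The full answer is given by the next two
theorems of V.~Magnani, J.~Mal\'y and S.~Mongodi,
\cite[Theorems~6.1 and~1.2]{MMM}.

\begin{Teo}[Low rank property]\label{lowrank}
If $f\in W^{1,1}_{\loc}(\Omega,\R^{2n+1})$ solves \eqref{contact} almost
everywhere, then at almost every point $\omega(\de_ku,\de_lu)=0$ for all $k,l$,
and $Df$ has rank at most $n$.
\end{Teo}

\begin{Teo}\label{main}
If $n<m\le2n$ and $f\in W^{1,1}_{\loc}(\Omega,\R^{2n+1})$ has a differential of
rank $m$ almost everywhere, then $\cH^{m+1}_d(f(\Omega))>0$.
\end{Teo}

The difficulty is that products of first derivatives of $f$ need not be
summable, so that one cannot simply differentiate \eqref{contact}. In
\cite{MMM} the mapping is sliced by planes, blown up at a Lebesgue point of a
slice, and then restricted to a circle on which the rescaled mappings converge.
This method is developed further in \cite{MZ}. Theorem~\ref{main} is deduced in
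\cite[Section~6]{MMM} from two earlier theorems on $C^1$ submanifolds of
$\H^n$, one on the blow-up at nonhorizontal points and one on the negligibility
of horizontal points.

Theorem~\ref{lowrank} was obtained independently by Z.~M.~Balogh,
P.~Haj{\l}asz and K.~Wildrick, \cite{BHW}, who give two proofs. One compares
the zero area enclosed by a closed horizontal curve with the nonzero area of an
ellipse. The other shows that $f$ is Lipschitz for the distance $d$ on large
sets, and applies a low rank theorem for Lipschitz mappings on measurable sets.

Our purpose is to prove both theorems more simply. From \cite{BHW,MMM} we keep
the fact that a closed horizontal curve encloses zero area. The change is that
we do not fix a point and look for good curves around it. \emph{We fix one
curve, the boundary of a square of side $h$, and integrate over its position.}
Almost every translate of this curve is mapped to a closed horizontal curve.
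The area is a continuous quadratic form of the velocity in $L^1$, so the limit
$h\to0$ requires only the continuity of translations in $L^1$. The argument is
the same for every $m$. It needs no Lebesgue points, no differentiability
theorem for Sobolev mappings, no planar sections and no Sobolev spaces on
circles.

To pass to Theorem~\ref{main}, we observe that near a nonhorizontal point a set
of $d$-diameter $r$ has a preimage of size $r^2$ in one direction and $r$ in
the others. This way of counting is familiar from the study of Hausdorff
dimension in \cite{Gro,BRSC}. Together with Fubini's theorem, it replaces the
two theorems on submanifolds mentioned above.

Besides basic integration theory, we use two classical facts.
\begin{itemize}
\item[(A)] A mapping $f\in W^{1,1}_{\loc}(\Omega,\R^N)$ has a representative
that is locally absolutely continuous on almost every line parallel to a
coordinate axis, and whose classical partial derivatives agree almost
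everywhere with the weak ones, \cite[Section~4.9]{EG}.
\item[(W)] Let $f:\Omega\to\R^N$ be measurable and have approximate partial
derivatives almost everywhere, as Sobolev and BV mappings do. Then every
measurable subset of $\Omega$ of positive measure contains a measurable set of
positive measure on which $f=g$ and $Df=Dg$, for some $g\in C^1(\R^m,\R^N)$.
See \cite{Whi}, or \cite[Section~6.6]{EG} for the Sobolev and BV cases.
\end{itemize}
A closing subsection, not needed for the two theorems, shows that the same
proof works even if $Df$ is not locally summable.

\section{The area of a horizontal curve}

We have $\omega(v,w)=\langle Jv,w\rangle$, where $J$ is the isometry
$(v^1,v^2)\mapsto(-v^2,v^1)$ of $\R^n\times\R^n$. In particular
$|\omega(v,w)|\le|v||w|$. For $a\in L^1((0,L),\R^{2n})$ we set
\[
A(a)=\int_0^L\!\!\int_0^s\omega\big(a(\sigma),a(s)\big)\,d\sigma\,ds.
\]
Since $\omega$ is bilinear, this quadratic form satisfies
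\begin{equation}\label{cont}
|A(a)-A(b)|\le\big(\|a\|_1+\|b\|_1\big)\,\|a-b\|_1.
\end{equation}
For $p=(z,\tau)$ and $q=(\tilde z,\tilde\tau)$ in $\H^n$ we set
$\delta(p,q)=\tilde\tau-\tau-\omega(z,\tilde z)$.

\begin{Lmm}\label{area}
If $(c,\theta):[0,L]\to\H^n$ is a horizontal curve from $p$ to $q$, then
$A(c')=\delta(p,q)$. In particular, $A(c')=0$ if the curve is closed.
\end{Lmm}

\begin{proof}
Integrating first in $\sigma$, we get
\[
A(c')=\int_0^L\omega\big(c(s)-c(0),c'(s)\big)\,ds
=\theta(L)-\theta(0)-\omega\big(c(0),c(L)\big).\qedhere
\]
\end{proof}

For such a curve $|\tilde z-z|\le\|c'\|_1$ and $|A(c')|\le\|c'\|_1^2$. Taking
the infimum over all of them gives the standard bounds
\begin{equation}\label{box}
|\tilde z-z|\le d(p,q)\quad\mbox{and}\quad|\delta(p,q)|\le d(p,q)^2.
\end{equation}

\section{An exterior differentiation by translations}

\begin{proof}[Proof of Theorem~\ref{lowrank}]
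Fix $k\neq l$ and an open set $U\subset\subset\Omega$. Let
$\gamma:[0,4]\to\R^m$ run with unit speed around the square with consecutive
vertices $0,\e_k,\e_k+\e_l,\e_l$, starting at $0$. For $x\in U$ and small
$h\ge0$ define
\[
a^x_h(s)=Du\big(x+h\gamma(s)\big)\,\gamma'(s),\qquad 0<s<4.
\]

We use the representative of $f$ given by (A). By \eqref{contact} and Fubini's
theorem, on almost every line parallel to $\e_i$ the mapping $f$ is locally a
horizontal curve with velocity $\de_if$. The exceptional lines, for
$i=1,\dots,m$, fill a null set. Given $h>0$, for almost every $x\in U$ the four
vertices of the square $x+h\gamma$ avoid this set. Then
$s\mapsto f(x+h\gamma(s))$ is a closed horizontal curve, whose component in
$\R^{2n}$ has velocity $h\,a^x_h$. Lemma~\ref{area} gives
\begin{equation}\label{zero}
A(a^x_h)=0\quad\mbox{for a.e. }x\in U.
\end{equation}

By Fubini's theorem and the continuity of translations in $L^1$,
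\begin{equation}\label{transl}
\int_U\|a^x_h-a^x_0\|_1\,dx\le
4\sup_{|y|\le2h}\int_U|Du(x+y)-Du(x)|\,dx\longrightarrow0
\end{equation}
as $h\to0$. Hence there is a sequence of positive numbers $h_j\to0$ such that
$\|a^x_{h_j}-a^x_0\|_1\to0$ for almost every $x\in U$. From \eqref{cont} and
\eqref{zero} we get $A(a^x_0)=0$ for almost every $x\in U$.

On the four unit intervals, $a^x_0$ takes the constant values $v,w,-v,-w$,
where $v=\de_ku(x)$ and $w=\de_lu(x)$. Therefore
\[
0=A(a^x_0)=\omega(v,w)+\omega(v,-w)+\omega(w,-v)+\omega(-v,-w)
=2\,\omega(v,w).
\]
As $k$, $l$ and $U$ are arbitrary, the first claim follows. It says that the
image $V\subset\R^{2n}$ of $Du(x)$ is orthogonal to $JV$, so $\dim V\le n$. By
\eqref{contact}, the last row of $Df(x)$ is a linear combination of the rows of
$Du(x)$, and thus $Df(x)$ has rank at most $n$.
\end{proof}

\section{Non-horizontality of Sobolev sets}

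\begin{Lmm}\label{cover}
Let $g\in C^1(\R^m,\R^{2n+1})$. Suppose that $Dg(x_0)$ has rank $m$ and that
$g$ does not solve \eqref{contact} at $x_0$. Then there are a closed ball $B$
centered at $x_0$ and a constant $C$ such that
\[
\cL^m(E)\le C\,\cH^{m+1}_d(g(E))\quad\mbox{for every measurable }E\subset B.
\]
\end{Lmm}

\begin{proof}
Write $g=(u,t)$. The $C^1$ function
\[
\varphi(x,y)=\delta\big(g(x),g(y)\big)
=t(y)-t(x)-\omega\big(u(x),u(y)-u(x)\big)
\]
vanishes for $x=y$. The failure of \eqref{contact} means that
$\de_{y_k}\varphi(x_0,x_0)\ne0$ for some $k$. Since moreover $Dg(x_0)$ is
injective, we can choose $\lambda>0$ and $B$ so that
\begin{equation}\label{lower}
|g(y)-g(x)|\ge\lambda|y-x|\quad\mbox{and}\quad
|\de_{y_k}\varphi(x,y)|\ge\lambda\qquad\mbox{for all }x,y\in B.
\end{equation}

Let $F\subset\H^n$ be a closed set of $d$-diameter $r\le1$, and let $x,y$
belong to the compact set $S=B\cap g^{-1}(F)$. By \eqref{box},
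\[
|u(y)-u(x)|\le r\quad\mbox{and}\quad|\varphi(x,y)|\le r^2.
\]
It follows that $|g(y)-g(x)|\le Mr$, where $M=2+\max_B|u|$. By \eqref{lower},
$S$ lies in a coordinate cube of side $Mr/\lambda$. If $y-x$ is parallel to
$\e_k$, then \eqref{lower} and the mean value theorem give
$\lambda|y-x|\le|\varphi(x,y)|\le r^2$. So every line parallel to $\e_k$ meets
$S$ in a set of length at most $r^2/\lambda$, and Fubini's theorem yields
\[
\cL^m(S)\le M^{m-1}\lambda^{-m}\,r^{m+1}.
\]
We conclude by summing this estimate over any countable cover of $g(E)$ by
closed sets of $d$-diameter at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $f$ may be any representative of its Sobolev class. Since $m>n$,
Theorem~\ref{lowrank} shows that the set where $Df$ has rank $m$ and
\eqref{contact} fails has positive measure. By (W), it contains a measurable
set $E$ of positive measure on which $f=g$ and $Df=Dg$, with $g$ of class
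$C^1$. Lemma~\ref{cover}, applied at a density point $x_0\in E$, gives
\[
0<\cL^m(E\cap B)\le C\,\cH^{m+1}_d\big(g(E\cap B)\big)
\le C\,\cH^{m+1}_d\big(f(\Omega)\big).\qedhere
\]
\end{proof}

\subsection{Below Sobolev regularity}
The summability of $Df$ was used only in \eqref{transl}, and there convergence
in measure is enough.

\begin{Teo}\label{ACL}
Theorems~\ref{lowrank} and~\ref{main} hold for every measurable
$f:\Omega\to\R^{2n+1}$ that is locally absolutely continuous on almost every
line parallel to a coordinate axis, with $Df$ the matrix of classical partial
derivatives.
\end{Teo}

\begin{proof}
On these lines the partial derivatives can be computed with rational
increments. Hence they are measurable and exist almost everywhere in $\Omega$,
and (W) applies. It remains to show that $x\mapsto\|a^x_h-a^x_0\|_1$ tends to
zero in measure on $U$ as $h=1/j\to0$, since a subsequence then converges
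almost everywhere.

Each side of the unit square is a segment $[y,y+\e_i]$, and its contribution to
$\|a^x_h-a^x_0\|_1$ is at most
\[
\eta_h(x+hy)+|\de_iu(x+hy)-\de_iu(x)|,
\]
where $\eta_h(x)=\int_0^1|\de_iu(x+sh\e_i)-\de_iu(x)|\,ds$. By Lebesgue's
differentiation theorem on lines and Fubini's theorem, $\eta_h\to0$ almost
everywhere, hence locally in measure. As $\cL^m$ is translation invariant, the
first term tends to zero in measure on $U$. So does the second, by Lusin's
theorem applied to $\de_iu$.
\end{proof}

\begin{Rem}
That information along lines should suffice is in keeping with the theory of
approximate Pansu differentiability, due to S.~K.~Vodopyanov and extended in
\cite{BV}. In that theory the low rank reflects the fact that the differential
of \cite{Pan} is a homomorphism from the commutative group $\R^m$ to $\H^n$.
The square $\gamma$ is the commutator of two translations, and the proof above
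uses this commutativity directly.
\end{Rem}

\begin{Rem}
We also recover \cite[Theorem~6.2]{MMM}. Let $\psi$ be a BV function on
$(0,1)^2$ whose graph $G\subset\H^1$ has $\cH^\alpha_d(G)<\infty$ for some
$\alpha<3$, so that $\cH^3_d(G)=0$. The approximate differential of
$x\mapsto(x,\psi(x))$ has rank $2$. By (W) and Lemma~\ref{cover}, equation
\eqref{contact} cannot fail for this mapping on a set of positive measure.
Thus $\mathrm{ap}\,\nabla\psi(x)=(-x_2,x_1)$ almost everywhere.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BHW} Z.~M.~Balogh, P.~Haj{\l}asz, K.~Wildrick,
\emph{Weak contact equations for mappings into Heisenberg groups},
Indiana Univ. Math. J. \textbf{63} (2014), 1839--1873; arXiv:1308.5074.

\bibitem{BHIT} Z.~M.~Balogh, R.~Hoefer-Isenegger, J.~T.~Tyson,
\emph{Lifts of Lipschitz maps and horizontal fractals in the Heisenberg group},
Ergodic Theory Dynam. Systems \textbf{26} (2006), 621--651.

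\bibitem{BRSC} Z.~M.~Balogh, M.~Rickly, F.~Serra Cassano,
\emph{Comparison of Hausdorff measures with respect to the Euclidean and the
Heisenberg metric}, Publ. Mat. \textbf{47} (2003), 237--259.

\bibitem{BV} S.~G.~Basalaev, S.~K.~Vodopyanov,
\emph{Approximate differentiability of mappings of Carnot--Carath\'eodory
spaces}, arXiv:1206.5197.

\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy,
\emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Gro} M.~Gromov,
\emph{Carnot--Carath\'eodory spaces seen from within}, in: Sub-Riemannian
Geometry, Progr. Math. \textbf{144}, Birkh\"auser, 1996, 79--323.

\bibitem{Mag} V.~Magnani,
\emph{Nonexistence of horizontal Sobolev surfaces in the Heisenberg group},
Proc. Amer. Math. Soc. \textbf{138} (2010), 1785--1791.

\bibitem{MMM} V.~Magnani, J.~Mal\'y, S.~Mongodi,
\emph{A low rank property and nonexistence of higher dimensional horizontal
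Sobolev sets}, J. Geom. Anal. \textbf{25} (2015), 1444--1458. Numbering as in
arXiv:1212.1563.

\bibitem{MZ} V.~Magnani, A.~Zapadinskaya,
\emph{A Gromov's dimension comparison estimate for rectifiable sets},
arXiv:1507.07346.

\bibitem{Pan} P.~Pansu,
\emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces
sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

\bibitem{Whi} H.~Whitney,
\emph{On totally differentiable and smooth functions},
Pacific J. Math. \textbf{1} (1951), 143--159.

\end{thebibliography}

\end{document}
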